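\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dist}{\mathrm{dist}}

\title{Permutation Pattern Matching and Twin-Width\\ in Parameterised Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Permutation Pattern Matching we look for a pattern of length $k$ in a permutation of length $n$. Exhaustive search needs only $\OO(k\log n)$ bits of memory, but takes about $n^k$ steps. The algorithm of Guillemot and Marx [SODA 2014] is fixed-parameter tractable, but stores a decomposition of the whole text. We give a deterministic algorithm that uses $\OO(\log n+k^2\log k)$ bits, so fixed-parameter tractability follows from a space bound alone. The same method counts occurrences in pattern-avoiding texts. We then show that every first-order property of pattern-avoiding permutations, and of graphs given with a contraction sequence of bounded width, can be decided with $\OO(\log n)$ bits plus a term independent of $n$. The constant in front of $\log n$ is absolute in all these bounds, and logarithmic space is necessary already for one pattern of length four.
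\end{abstract}

\section{Introduction}

A permutation $\sigma$, the text, contains a permutation $\pi$, the pattern, if some subsequence of $\sigma$ is ordered in the same way as $\pi$. Otherwise $\sigma$ avoids $\pi$. For example, $(2,5,1,4,3)$ contains $(3,1,2)$ because of the subsequence $(5,1,4)$, and it avoids $(1,2,3)$. Permutation Pattern Matching (PPM) is the problem of deciding containment, and its counting version asks for the number of such subsequences. We write $n$ for the length of the text and $k$ for the length of the pattern.

\paragraph{Related work.}
PPM is NP-complete~\cite{BBL}. After a series of improvements~\cite{BL,BKM}, Gawrychowski and Rzepecki~\cite{GR} solved the counting version in time $\OO(1.415^n)$ and linear space, by confining each element of the pattern to a segment of the text. Kozma~\cite{Kozma} has since derived a $2^{o(n)}$ bound from the recent subexponential algorithms for \#3SAT. We do not improve running times expressed in $n$ alone. Our subject is the memory needed when the pattern is short.

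The central result for short patterns is due to Guillemot and Marx~\cite{GM}. They used the Marcus--Tardos theorem~\cite{MT} to decide PPM in time $2^{\OO(k^2\log k)}n$, which Fox~\cite{Fox} improved to $2^{\OO(k^2)}n$. Counting, in contrast, is W[1]-hard~\cite{BKM}. The decomposition of Guillemot and Marx grew into the theory of twin-width, in which Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW} proved that first-order model checking is fixed-parameter tractable on pattern-avoiding permutations and on graphs given with a contraction sequence. These algorithms process a sequence of merges one at a time and use at least linear space.

A parameterised problem is in para-L if it can be solved in space $\OO(\log n)+h(k)$ for a computable function $h$. Such an algorithm runs in time $2^{\OO(h(k))}n^{\OO(1)}$. A bound of the form $h(k)\log n$ has no such consequence, and holds even for $k$-Clique. The class para-L contains Vertex Cover~\cite{CCDF} and first-order model checking on graphs of bounded degree~\cite{FG}. In related directions, the theorems of Bodlaender and Courcelle have logspace versions for every fixed treewidth and formula~\cite{EJT}, and model checking on classes of bounded expansion has parameterised circuits of logarithmic depth~\cite{PST}. We are not aware of an earlier fixed-parameter algorithm for PPM that uses sublinear space.

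\paragraph{Our results and techniques.}
We decide PPM in space $\OO(\log n+k^2\log k)$, and we count occurrences in space $\OO(\log n)+(k\ell)^{\OO(1)}$ whenever the text avoids some permutation of length $\ell$ (Theorem~\ref{thm:ppm}). We also place both model checking problems of~\cite{BKTW} mentioned above in para-L (Theorems~\ref{thm:fo} and~\ref{thm:graphs}).

The main obstacle is that the decomposition cannot be stored. We define it by a local rule and explore it with a single pointer, moved only in ways that can be undone. To count solutions, we follow the largest connected piece of the pattern down the decomposition and record every position relative to an earlier one, so that all the addresses together take $\OO(\log n)$ bits. For first-order properties we additionally let all levels of the recursion work in the same registers.

Several ingredients are borrowed. Dynamic programming over connected placements is from~\cite{GM}, and decompositions of logarithmic depth appear in~\cite{TwII}. Reversible moves in an implicit graph follow Reingold~\cite{Reingold}, and the halving of paths follows Savitch~\cite{Savitch}. Section~\ref{sec:fo} uses the interpolation technique of Cook and Mertz~\cite{CM}, the symmetry breaking of Cole and Vishkin~\cite{CV}, and the local types of Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk~\cite{GPPT}.

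\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and assume $n\ge\max\{k,4\}$. Algorithms are deterministic Turing machines with read-only input and write-only output, and space is measured in bits. A constant number of such algorithms with outputs of polynomial length can be composed, at the cost of adding their space bounds, by recomputing intermediate results on demand.

The \emph{points} of $\sigma$ are the pairs $(x,\sigma(x))$. For $A\subseteq[k]$, a function $f:A\to[n]$ is a \emph{partial solution} if for all $a,a'\in A$:
\begin{description}
\item[1)] $a<a'$ implies $f(a)<f(a')$,
\item[2)] $\pi(a)<\pi(a')$ implies $\sigma(f(a))<\sigma(f(a'))$.
\end{description}
It is a \emph{solution} if $A=[k]$.

\begin{center}
\begin{tabular}{|lp{0.78\linewidth}|}
\hline
\multicolumn{2}{|l|}{\textsc{Permutation Pattern Matching (PPM)}}\\
\textbf{Input:} & permutations $\sigma$ of $[n]$ and $\pi$ of $[k]$, as lists of binary numbers\\
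\textbf{Output:} & whether a solution exists (in the counting version, how many exist).\\
\hline
\end{tabular}
\end{center}

A \emph{gridding} partitions the positions into intervals called \emph{columns}, and the values into intervals called \emph{rows}. Columns and rows are \emph{strips}. A column and a row \emph{meet} if their product contains a point, and the product is then a \emph{cell}. The \emph{degree} of a strip is the number of strips it meets. Two cells are \emph{adjacent} if they share a column or a row, so every cell is adjacent to itself. We call $\sigma$ \emph{$c$-sparse} if every gridding with $N$ strips has at most $cN$ cells.

An $N\times N$ zero-one matrix that avoids an $\ell\times\ell$ permutation matrix has at most $\frac83(\ell+1)^216^\ell N$ ones. This is the Marcus--Tardos theorem~\cite{MT}, with the bound of Fox~\cite{Fox} as refined by Cibulka and Kyn\v{c}l~\cite{CK}. Applied to the matrix of cells of a gridding, it gives the following.

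\begin{fact}\label{fact:mt}
If $\sigma$ avoids some permutation of length $\ell$, then it is $c$-sparse for $c=3(\ell+1)^216^\ell$.
\end{fact}

An \emph{$(L,d)$-hierarchy}, where $1\le L=\OO(\log n)$ and $d\ge2$, is a sequence of griddings $G_0,\ldots,G_L$ such that:
\begin{description}
\item[1)] all strips of $G_0$ are singletons, and $G_L$ has one column and one row,
\item[2)] every strip of $G_{i+1}$ is a union of at most $d$ strips of $G_i$, its \emph{children},
\item[3)] every strip of every $G_i$ has degree at most $d$.
\end{description}
We refer to $G_i$ as level $i$. A hierarchy is represented by a table that tells which positions and which values share a strip at each level. Every cell is adjacent to fewer than $2d$ cells. Given the table, $\OO(\log n)$ bits suffice to compare two strips, to find the $j$-th child of a strip, or to find the $j$-th cell adjacent to a given one.

In recursive algorithms we distinguish the \emph{stack} from \emph{scratch} space. Nothing in scratch space has to survive a recursive call, so it is paid for only once.

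\section{Counting Solutions in a Hierarchy}

Fix an $(L,d)$-hierarchy. A \emph{placement} at level $i$ is a function $P$ from a nonempty set $A\subseteq[k]$ to the cells of $G_i$. Let $\#(P)$ be the number of partial solutions $f:A\to[n]$ with $(f(a),\sigma(f(a)))\in P(a)$ for all $a\in A$. We want $\#(P)$ for the only placement of $[k]$ at level $L$.

Join $a,a'\in A$ if $P(a)$ and $P(a')$ are adjacent. The restrictions of $P$ to the connected components of this graph are its \emph{components}, and $P$ is \emph{connected} if it has just one. We call $P$ \emph{ordered} if the column of $P(a)$ is nondecreasing in $a$ and its row is nondecreasing in $\pi(a)$.

\begin{lemma}\label{lem:product}
If $P$ is not ordered, then $\#(P)=0$. Otherwise $\#(P)$ is the product of $\#(P')$ over its components $P'$.
\end{lemma}

\begin{proof}
The first claim is immediate. Elements of different components lie in different columns and in different rows. If $P$ is ordered, the conditions between such elements therefore hold whichever points of their cells are chosen.
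\end{proof}

The \emph{rank} of a placement with domain $A$ is $\lceil\log|A|\rceil$. Let $P$ be connected, of rank $r$, and at level $i$. A \emph{$j$-descendant} of $P$ is a connected placement $P'$ of rank $r$ at level $i-j$, whose domain is contained in that of $P$ and which satisfies $P'(a)\subseteq P(a)$ on its domain. There are none if $j>i$.

For $i\ge1$, a \emph{refinement} of $P$ is an ordered placement $Q$ at level $i-1$ with the same domain and with $Q(a)\subseteq P(a)$ for all $a$. At most one component of $Q$ has rank $r$, since two would together have more than $2^r$ elements. We call this component \emph{large}. Let $\mu(Q)$ be the product of $\#$ over the other components, and define
\[
u(P)=\sum_{Q\text{ with no large component}}\mu(Q),
\qquad
w(P,P')=\sum_{Q\text{ with large component }P'}\mu(Q).
\]
These sums involve $\#$ only at smaller ranks. A connected placement at level $0$ sends all of $A$ to one point, so there we set $u(P)=1$ if $|A|=1$ and $u(P)=0$ otherwise. Finally, let $W_1=w$ and, for $j\ge2$,
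\begin{equation}\label{eq:halve}
W_j(P,P')=\sum_{P''}W_{\lfloor j/2\rfloor}(P,P'')\,W_{\lceil j/2\rceil}(P'',P'),
\end{equation}
where $P''$ ranges over the $\lfloor j/2\rfloor$-descendants of $P$.

\begin{lemma}\label{lem:stage}
For every connected placement $P$ and every $s\ge1$,
\begin{equation}\label{eq:stage}
\#(P)=u(P)+\sum_{j=1}^{s-1}\sum_{P'}W_j(P,P')\,u(P')+\sum_{P'}W_s(P,P')\,\#(P'),
\end{equation}
where in a sum containing $W_j$ the placement $P'$ ranges over the $j$-descendants of $P$.
\end{lemma}

\begin{proof}
Above level $0$, each partial solution counted by $\#(P)$ is counted by $\#(Q)$ for exactly one refinement $Q$. By Lemma~\ref{lem:product}, $\#(P)=u(P)+\sum_{P'}w(P,P')\#(P')$, with the sum over $1$-descendants. This also holds at level $0$. By induction, $W_j(P,P')$ is the sum of $\prod_t w(P_{t-1},P_t)$ over all chains $P=P_0,\ldots,P_j=P'$ of successive $1$-descendants. Applying the identity $s$ times thus gives~\eqref{eq:stage}.
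\end{proof}

\begin{lemma}\label{lem:count}
Let $\lambda=\log(kd\log n)$. Given an $(L,d)$-hierarchy, the solutions can be counted in space $\OO(\log n+L\log d+k\lambda\log(2kL))$.
\end{lemma}

\begin{proof}
The answer is at most $n^k$, so it is determined by its residues modulo the primes up to $\OO(k\log n)$. Residues can be converted to binary in logarithmic space~\cite{CDL}. We may therefore work modulo one prime of $\OO(\lambda)$ bits. We evaluate~\eqref{eq:stage}, \eqref{eq:halve} and the definitions of $u$ and $w$ by plain recursion, with $s=\lceil L/\lceil\log 2k\rceil\rceil$.

\emph{Records.} Every placement other than the initial one is stored relative to an earlier placement $P$ on the stack, say of rank $r$. For a refinement, or a component of one, we list its elements with two child numbers each. This takes $\OO(2^r\lambda)$ bits. For a $j$-descendant $P'$ we store one element $a$, the $2j$ child numbers leading from $P(a)$ to $P'(a)$, and a spanning tree of $P'$ rooted at $a$. Each tree edge carries a number below $2d$ that selects an adjacent cell. This takes $\OO(j\log d+2^r\lambda)$ bits.

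To decode the cell of one element in a record, we need the cell of just one element in an earlier record. We can tell which element this is without decoding anything. The requests thus form a single chain ending at the initial placement. We process the chain from that end, holding one cell at a time, in $\OO(\log n+\lambda)$ bits of scratch space. In particular, all tests on placements are nonrecursive. To sum over placements, we go through all records and skip those that are invalid or describe the same placement as an earlier one. This needs one more record in scratch space.

\emph{The stack.} Along the stack, neither the levels nor the ranks of the calls to $\#$ increase. Call such a call \emph{waiting} if it is currently evaluating the factor $\#(P')$ in the last sum of~\eqref{eq:stage}. Each waiting call lowers the level by $s$, so there are at most $L/s$ of them. Together they hold
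\[
(L/s)\cdot\OO(s\log d+k\lambda)=\OO(L\log d+k\lambda\log 2k)
\]
bits.

For each rank $r$, at most one call to $\#$ is not waiting, because the next call to $\#$ after it has smaller rank. This call holds one $j$-descendant with $j\le s$. It is followed by $\OO(\log 2s)$ nested calls to~\eqref{eq:halve} and by at most one call to $u$ or $w$. The lengths in the nested calls halve, so they sum to $\OO(s)$. Rank $r$ therefore accounts for $\OO(s\log d+2^r\lambda\log 2s)$ further bits. Summing over $0\le r\le\lceil\log k\rceil$ gives $\OO(L\log d+k\lambda\log 2L)$.
\end{proof}

\section{Space-Efficient Algorithm}\label{sec:main}

It remains to construct a hierarchy. The \emph{height} of an interval in $[n]$ is the largest $t$ for which it contains a multiple of $2^t$. Between two different odd multiples of $2^t$ there is a multiple of $2^{t+1}$, which has two consequences.

\begin{fact}\label{fact:height}
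An interval of height $t$ contains exactly one multiple of $2^t$. In a partition of $[n]$ into intervals, any two intervals of equal height have a higher one between them.
\end{fact}

The \emph{name} of a strip is this unique element, together with a bit telling whether the strip is a column. The height can be read off the name, and a union of consecutive strips has the name of its highest member.

Let $b\ge16$ be a power of two. To obtain $G_{i+1}$ from $G_i$, we first divide the strips of each axis into \emph{blocks} of consecutive strips, so that:
\begin{description}
\item[(B)] every block has at most $b^2$ strips, and an axis with $N$ strips has at most $N/b+2$ blocks.
\end{description}
The blocks themselves form a gridding. A block is \emph{light} if it meets at most $b^3$ blocks. We merge every light block into one strip and leave the strips of all other blocks unchanged.

The first strip of a block is its \emph{leader}. In this section, the leaders are the first strip of each axis and every strip that is higher than all other strips within distance $b$ along its axis.

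\begin{lemma}\label{lem:blocks}
If $b\ge4\log n$, this choice of leaders satisfies (B).
\end{lemma}

\begin{proof}
Apart from the first strip, leaders are more than $b$ apart, which bounds their number. By Fact~\ref{fact:height}, a strip that is not a leader has a strictly higher strip within distance $b$. Heights lie between $0$ and $\log n$, so every strip is within distance $b\log n$ of a leader. Applying this to the middle strip of a block shows that the block has at most $2b\log n+1\le b^2$ strips.
\end{proof}

Let $L=1+\lceil\log(2n)/\log(b/2)\rceil$, so that $L\log b=\OO(\log n+\log b)$. We apply the rule $L-1$ times and let $G_L$ have a single cell.

\begin{lemma}\label{lem:hierarchy}
Assume (B). If $G_{L-1}$ has at most $11$ strips, then $G_0,\ldots,G_L$ is an $(L,b^5)$-hierarchy. This is the case whenever $\sigma$ is $(b/2)$-sparse.
\end{lemma}

\begin{proof}
A merged block meets at most $b^3$ blocks, each containing at most $b^2$ strips of $G_{i+1}$. The degree of an unchanged strip does not grow. Hence all degrees are at most $b^5$, and the first claim follows.

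Suppose that $\sigma$ is $(b/2)$-sparse and that $G_i$ has $N_i$ strips. There are $M\le N_i/b+4$ blocks, and their degrees sum to at most $bM$. At most $M/b^2$ blocks are not light, and they contain at most $M$ strips in total. Thus $N_{i+1}\le2M\le2N_i/b+8$. By induction $N_i\le2n(2/b)^i+10$, so $N_{L-1}\le11$.
\end{proof}

\begin{lemma}\label{lem:navigate}
For $b\ge4\log n$, the table of $G_0,\ldots,G_L$ can be computed in space $\OO(\log n+\log b)$.
\end{lemma}

\begin{proof}
A single global register, the \emph{head}, holds the name of a strip. For each level $i<L$ we implement two moves, which apply when the head holds the name of a strip of $G_i$:
\begin{description}
\item[1)] a \emph{shift} by $t$, where $|t|\le b^{\OO(1)}$, moves the head by $t$ strips along its axis,
\item[2)] a \emph{crossing} by $p$ moves the head to the $p$-th strip met by the current one, and returns the number $p'$ for which the crossing by $p'$ leads back.
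\end{description}
The numbering used by crossings is fixed below. If the requested strip does not exist, the move reports this and leaves the head unchanged. At level $0$, a shift is an addition and a crossing is a lookup in $\sigma$ or $\sigma^{-1}$, and both need only scratch space. We show how to implement the moves of level $i+1$ from those of level $i$ with $\OO(\log b)$ additional bits of stack.

A \emph{walk} is a sequence of at most three moves of level $i$, starting at the current strip. It is described by $\OO(\log b)$ bits. If we keep the numbers returned by its crossings, we can undo it. This gives three tests, each of which restores the head:
\begin{description}
\item[(T1)] do two walks end at the same strip?
\item[(T2)] does one walk end at a higher strip than another?
\item[(T3)] does a walk end at a leader?
\end{description}
For (T1) we compare the two names one bit at a time, executing and undoing both walks for every bit. The bit index fits in $\OO(\log b)$ bits because $b\ge\log n$. So does a height, which gives (T2) and (T3). The assumption on $b$ is not used again in this proof.

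With (T3) we find the offsets from the current strip to both ends of its block. Consider the walks that shift to a strip of this block, cross, and then shift to the leader of the block they have reached. Go through them in lexicographic order of the first two moves, and use (T1) to skip any walk that ends where an earlier one does. Every block met by the current block is then listed exactly once, so we can decide whether the current block is light. Consequently, using (T2) as well, we can find the offsets to the first, the last and the highest child of the strip of $G_{i+1}$ containing the current strip.

Now let the head hold the name of a strip $S$ of $G_{i+1}$, which is also the name of its highest child. To shift by one at level $i+1$, move just past the last child of $S$ and then to the highest child of the new parent. The opposite direction is symmetric. Longer shifts use a counter and are undone if they fail.

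For a crossing, list as above the walks that shift to a child of $S$, cross, and shift to the highest child of the new parent. After repetitions are skipped, they end exactly at the names of the strips of $G_{i+1}$ that meet $S$, and their order defines the numbering. Execute the $p$-th walk and remember its reverse. Then go through the corresponding list at the destination, and use (T1) to find the walk that ends where the reverse does. Its number is $p'$.

These routines are nested to constant depth within one level, and each keeps a constant number of counters and walks. The whole stack therefore has $\OO(L\log b)$ bits. To name the strip of $G_i$ containing a position or value $x$, put $x$ in the head and move to the highest child of the parent at levels $0,\ldots,i-1$. These names form the table.
\end{proof}

\begin{theorem}\label{thm:ppm}
PPM can be decided in space $\OO(\log n+k^2\log k)$. Given $\ell$ such that $\sigma$ avoids some permutation of length $\ell$, the solutions can be counted in space $\OO(\log n+k(\ell+\log k)\log(2k\ell))$.
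\end{theorem}

\begin{proof}
Let $c\ge1$ be an integer and $K=k\log(4kc)$. We show that space $\OO(\log n+K\log K)$ suffices to either count the solutions or conclude that $\sigma$ is not $c$-sparse.

Let $b$ be the least power of two that is at least $\max\{16,2c,4\log n\}$, and run Lemma~\ref{lem:navigate}. If $G_{L-1}$ has more than $11$ strips, then $\sigma$ is not $c$-sparse by Lemmas~\ref{lem:blocks} and~\ref{lem:hierarchy}. Otherwise, compose with Lemma~\ref{lem:count} for $d=b^5$. The total space is
\[
\OO\bigl(\log n+k(\log(4kc)+\log\log n)(\log 2k+\log\log n)\bigr).
\]
If $\log n\le K^2$, then $\log\log n\le2\log K=\OO(\log(4kc))$, and the second term is $\OO(K\log K)$. Otherwise it is $\OO(\sqrt{\log n}\,(\log\log n)^2)=\OO(\log n)$.

For counting, take $c$ from Fact~\ref{fact:mt}. For the decision version, do the same with $\ell=k$. If $\sigma$ turns out not to be $c$-sparse, then it contains every permutation of length $k$, and we accept.
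\end{proof}

A recent preprint~\cite{SW} bounds the F\"uredi--Hajnal limit of every pattern of length $\ell$ by $2^{\ell^{1/2+o(1)}}$. As the extremal function is superadditive (see~\cite{CK}), this value can serve as $c$ in Fact~\ref{fact:mt}. The same proof then decides PPM in space $\OO(\log n)+\OO_\varepsilon(k^{3/2+\varepsilon})$ for every fixed $\varepsilon>0$.

\section{First-Order Properties}\label{sec:fo}

We now let the points carry colours. A \emph{sentence} may refer to the colours and to the two orders on the points, by position and by value. Besides $\exists$ and $\forall$, it may use the quantifier ``for an odd number of points''.

The information needed about a cell will have size a tower of exponentials in $d$, so polylogarithmic degree is no longer good enough. We first lower the degree. A \emph{shared register} is a global register that every recursive call may modify, provided that the call restores its content and returns a result independent of that content. A procedure \emph{visits} a value when it runs a routine, possibly recursive, that makes the value available in scratch space, and afterwards undoes the effects of that routine. The next lemma is the technique of~\cite{CM} in the form we need.

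\begin{lemma}\label{lem:cm}
Let $mV\le\sqrt{\log n}$, and let $g:[V]^m\to\{0,1\}$ be computable in $\OO(\log n)$ bits of scratch space. A procedure that can visit each of $v_1,\ldots,v_m$ can compute $g(v_1,\ldots,v_m)$ with $\OO(\log 2m)$ additional bits of stack and one shared register of $\OO(\log n)$ bits. Recursive calls made during the visits may use the same register.
\end{lemma}

\begin{proof}
Take a prime $p>m+1$ with $p=\OO(m)$. The register holds a vector $\tau\in\mathbb F_p^{m\times V}$. Let
\[
\widehat g(z)=\sum_{y\in[V]^m}g(y)\prod_{j=1}^m z_{j,y_j}.
\]
This polynomial has degree at most $m$ and can be evaluated in $\OO(\log n)$ bits of scratch space. Let $e$ have ones at the coordinates $(j,v_j)$ and zeros elsewhere. Since $\sum_{t\ne0}t^a=0$ in $\mathbb F_p$ for $0<a<p-1$,
\[
g(v_1,\ldots,v_m)=\widehat g(e)=-\sum_{t\ne0}\widehat g(e+t\tau).
\]
For each $t\ne0$, multiply the register by $t$ and add $e$ to it by visiting the values one at a time. Evaluate $\widehat g$ on the register and add the result to a running sum. Then subtract $e$ in the same way and divide by $t$. The stack holds only $t$, $j$ and the sum, and the register ends with its original content.
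\end{proof}

\begin{lemma}\label{lem:small}
Let $b$ be the least power of two that is at least $\max\{16,2c,\log^*n\}$. If $\sigma$ is $c$-sparse and $n$ exceeds a computable function of $c$, then an $(L,b^5)$-hierarchy with $L\log b=\OO(\log n)$ can be computed in space $\OO(\log n)$.
\end{lemma}

\begin{proof}
We use the construction of Section~\ref{sec:main} with different leaders. By~\cite{CV}, a directed path properly coloured with colours from $\{0,\ldots,n\}$ has a maximal independent set in which the membership of a vertex is computable in polynomial time from the colours within distance $\OO(\log^*n)$.

Start with every strip as its own group and repeat the following $\log b$ times. By Fact~\ref{fact:height}, heights properly colour the path of groups on an axis. Take the independent set, and start a new group at each of its members and at the beginning of the axis. Every new group consists of at most three old ones, and of at least two unless it is first or last. So $N$ groups become at most $N/2+1$. The final groups are our blocks. They have at most $3^{\log b}\le b^2$ strips, and (B) holds. Whether a strip is a leader depends only on the heights of the $\OO(b^2\log^*n)=\OO(b^3)$ nearest strips, with a special value for places beyond the ends of the axis.

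Lemma~\ref{lem:hierarchy} applies. By the proof of Lemma~\ref{lem:navigate}, it remains to implement (T1)--(T3) with $\OO(\log b)$ bits of stack. Each test gets its own shared registers, common to all levels. Let $V=\lceil(\log n)^{1/4}\rceil$. A height has $\OO(1)$ digits in base $V$, and each can be visited by executing and undoing a walk. Hence (T2) and (T3) follow from Lemma~\ref{lem:cm} with $m=\OO(b^3)$.

For (T1), write the two names as vectors $x,y$ of $\OO(\log n/\log\log n)$ digits in base $\lceil\log n\rceil$, and let $D=\|x-y\|^2$. Fix a modulus $M=(\log n)^{\OO(1)}$ that exceeds every possible value of $2D$. We use two more shared registers: a vector $U$ over $\mathbb Z_M$ of the same length as $x$, and a number $Z\in\mathbb Z_M$. By executing and undoing the walks, we can add $\pm x$ or $\pm y$ to $U$. The identity
\[
\|U+x-y\|^2+\|U-x+y\|^2-2\|U\|^2=2D
\]
then lets us add $2D$ to $Z$, or subtract it, with a constant number of walks and with $U$ restored. We can therefore visit each of the $\OO(1)$ base-$V$ digits of $Z$ and of $Z+2D$. Lemma~\ref{lem:cm} tests whether these two residues are equal. Whatever $Z$ contains, they are equal exactly when $x=y$.
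\end{proof}

Next we define local types as in~\cite{GPPT}, with parities added. A \emph{reduced multiset} records for each item whether its multiplicity is zero, odd, or positive and even. Disjoint unions and images under maps are well defined for reduced multisets.

For a gridding $G$, let $\dist_G$ be the distance in the adjacency graph of its cells. We extend it to points through their cells, and to tuples by taking the minimum. For a nonempty tuple $\bar a$ of points, $\tp_0^G(\bar a)$ records their cells, their colours and both orders among them. For $r\ge1$, $\tp_r^G(\bar a)$ consists of $\tp_{r-1}^G(\bar a)$ and the reduced multiset
\[
\bigl\{\tp_{r-1}^G(\bar ax): x\text{ is a point with }\dist_G(\bar a,x)\le2^{r-1}\bigr\}.
\]
It mentions only cells at distance less than $2^r$ from $\bar a$. Fix $q$. The \emph{label} of a cell is the reduced multiset of $\tp_q^G(x)$ over its points $x$.

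\begin{lemma}\label{lem:far}
If $\dist_G(\bar a,\bar a')>2^r$, then $\tp_r^G(\bar a\bar a')$ is computable from $\tp_r^G(\bar a)$, $\tp_r^G(\bar a')$ and the order of the strips they mention.
\end{lemma}

\begin{proof}
For $r=0$ the tuples share no strip, so the order of the strips decides all comparisons between them. For $r\ge1$, induction gives $\tp_{r-1}^G(\bar a\bar a')$. A point $x$ within distance $2^{r-1}$ of $\bar a\bar a'$ is that close to exactly one of the tuples, say $\bar a$. Then $\tp_{r-1}^G(\bar ax)$ is listed in $\tp_r^G(\bar a)$, and $\dist_G(\bar ax,\bar a')>2^{r-1}$. Induction gives $\tp_{r-1}^G(\bar a\bar a'x)$, after reordering the coordinates. The required multiset is thus a disjoint union of images of the two given ones.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $H$ be a coarsening of $G$ and let $r\le q$. Then $\tp_r^H(\bar a)$ is computable from $\tp_r^G(\bar a)$, the two griddings, and the labels of the cells of $G$ lying in cells of $H$ at distance less than $2^r$ from $\bar a$.
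\end{lemma}

\begin{proof}
For $r=0$, replace each cell by the cell of $H$ containing it. For $r\ge1$, induction gives $\tp_{r-1}^H(\bar a)$. Coarsening does not increase distances, so the points $x$ with $\dist_H(\bar a,x)\le2^{r-1}$ are of two kinds. For those with $\dist_G(\bar a,x)\le2^{r-1}$, the reduced multiset of $\tp_{r-1}^G(\bar ax)$ is part of $\tp_r^G(\bar a)$. The others fill whole cells of $G$. For each such cell, the corresponding multiset is obtained from its label by Lemma~\ref{lem:far}, applied with $r-1$. Finally, induction converts every $\tp_{r-1}^G(\bar ax)$ into $\tp_{r-1}^H(\bar ax)$, using labels at $H$-distance less than $2^{r-1}+2^{r-1}$ from $\bar a$.
\end{proof}

\begin{theorem}\label{thm:fo}
There is a computable function $h$ with the following property. Given a sentence $\varphi$, a number $\ell$, and a coloured permutation $\sigma$ that avoids some permutation of length $\ell$, one can decide whether $\sigma$ satisfies $\varphi$ in space $\OO(\log n)+h(\ell,|\varphi|)$.
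\end{theorem}

\begin{proof}
We may assume that $n$ exceeds any given computable function of $\ell$ and $|\varphi|$, since otherwise exhaustive evaluation fits in the second term. Ignore the colours not mentioned in $\varphi$, and let $q$ be its quantifier depth. By Fact~\ref{fact:mt} and Lemma~\ref{lem:small}, we may assume that an $(L,d)$-hierarchy is given, with $L\log d=\OO(\log n)$ and $d\le(2^\ell\log^*n)^{\OO(1)}$. All distances at level $L$ are zero. By induction on $r$, the type $\tp_r(\bar a)$ at that level determines which formulas of quantifier depth at most $r$ hold for $\bar a$. It therefore suffices to compute the label of the top cell.

In the label of a cell, we identify other cells by their index among the at most $(2d)^{2^q}$ cells within distance $2^q$. Let $\Gamma$ bound the length of a label, and also the total size of the types held at any time in the recursions of Lemmas~\ref{lem:far} and~\ref{lem:coarse}, counting a cell as one symbol. We can take for $\Gamma$ a tower of exponentials of height $\OO(q)$ with $d+|\varphi|$ at the top. By the bound on $d$, both $\Gamma$ and $(2d)^{2^{q+1}}$ are at most $\log\log n$ for large $n$.

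Let $s$ be the largest integer with $d^{2s}\le(\log n)^{1/8}$. Then $s\ge1$ and $s\log d=\Omega(\log\log n)$. For a cell $C$ at level $i\ge1$, let its \emph{region} be the sorted list of cells at level $\max\{0,i-s\}$ that lie in cells of $G_i$ within distance $2^{q+1}$ of $C$. A region has at most $(\log n)^{1/4}$ cells, whose labels fit in $m=\lfloor(\log n)^{1/3}\rfloor$ bits. Its $j$-th cell can be found in $\OO(\log n)$ bits of scratch space, testing distances by trying all sequences of adjacent cells.

By Lemma~\ref{lem:coarse}, each bit of the label of $C$ is a function $g$ of these $m$ bits. All cells and paths relevant to that computation lie in the region. To evaluate $g$, we write down how the columns and rows of the cells of the region compare at both levels, and then run the recursion with cells identified by their indices. Together with the lookups in the hierarchy, this takes $\OO(\log n+m^2+\Gamma\log m)=\OO(\log n)$ bits of scratch space. On invalid inputs we let $g$ be $0$ if the computation fails or exceeds this bound.

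We now apply Lemma~\ref{lem:cm} with $V=2$, visiting each input bit by a recursive call. Labels at level $0$ are computed directly. A call stores the index of its cell in the region of its caller, the index of the requested bit, and $\OO(\log m)$ further bits. The cell itself is recomputed from these indices whenever it is needed. Each frame thus has $\OO(\log\log n)$ bits, and the depth is $\lceil L/s\rceil=\OO(\log n/\log\log n)$. One shared register serves all the calls, so the total space is $\OO(\log n)$.
\end{proof}

A \emph{contraction sequence} of a graph starts from the partition of the vertices into singletons and merges two parts at a time until one remains. Two parts are \emph{homogeneous} if either all or none of the edges between them are present. The sequence has \emph{width} at most $w$ if, at all times, every part is homogeneous to all but at most $w$ other parts. Twin-width is the least possible width~\cite{BKTW}.

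\begin{theorem}\label{thm:graphs}
Given an $n$-vertex graph, a contraction sequence of width at most $w$, and a first-order sentence $\varphi$, possibly with parity quantifiers, one can decide whether the graph satisfies $\varphi$ in space $\OO(\log n)+h(w,|\varphi|)$ for a computable function $h$.
\end{theorem}

\begin{proof}
We reduce to Theorem~\ref{thm:fo}. Number the vertices in the leaf order of the tree of merges, so that every part is an interval. Let $M$ be the adjacency matrix, extended by zeros at index $0$. Call $(x,y)\in[n]^2$ a \emph{corner} if the four entries of $M$ in $\{x-1,x\}\times\{y-1,y\}$ have an odd sum. Take all corners in one colour, and a \emph{marker} $(v+\frac12,v+\frac12)$ for every vertex $v$ in another. Ordering these points lexicographically by $(x,y)$ and by $(y,x)$ gives a coloured permutation $\sigma$ of length at most $n^2+n$, computable in logarithmic space. By telescoping, $u$ and $v$ are adjacent exactly when an odd number of corners precede the marker of $u$ in the first order and the marker of $v$ in the second. Hence $\varphi$ translates into a sentence about $\sigma$.

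Let $t=2w+5$ and $T=6t+1$. We claim that $\sigma$ has no gridding with $2T$ columns and $2T$ rows in which every column meets every row. It then avoids any permutation of length $4T^2$ that has such a gridding, which completes the reduction. The argument follows the grid theorem of~\cite{BKTW}.

Suppose that such a gridding exists. The markers form an increasing sequence, so one of the two off-diagonal $T\times T$ quadrants contains no marker. Choose a corner in each of its cells. Points with the same coordinate $x$ are consecutive and increasing in $\sigma$, whereas any two columns of the quadrant contain a decreasing pair. So the coordinate $x$ of the chosen corners strictly increases when we advance by three columns, and it increases by at least $2$ when we advance by six. The same holds for rows. Keeping the columns and rows numbered $7,13,\ldots,6t+1$, we obtain two families, each of $t$ disjoint intervals of vertices. For $I$ in the first family and $J$ in the second, $I\times J$ contains a $2\times2$ submatrix with odd sum. In particular, some vertex of $J$ has both a zero and a one in its entries indexed by $I$, and vice versa.

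Consider the first moment at which some part $X$ contains one of these $2t$ intervals, say $I$ from the first family. Every other part intersects at most two intervals of the second family. The part $X$ has just been formed from two such parts, so it intersects at most four. Each of the remaining at least $t-4$ intervals has a vertex whose part is not homogeneous to $X$. This gives at least $(t-4)/2>w$ such parts, a contradiction.
\end{proof}

\section{Lowerbound}

Since PPM is NP-complete, the term $k^2\log k$ in Theorem~\ref{thm:ppm} cannot be replaced by $k^{o(1)}$ unless every problem in NP can be solved in time $2^{n^{o(1)}}$. Counting in unrestricted texts is not possible in space $\OO(\log n)+h(k)$ unless $\mathrm{FPT}=\mathrm{W}[1]$. The dependence on $n$ is optimal unconditionally, by a standard argument for two-way machines.

\begin{lemma}
Deciding whether a permutation of length $n$ contains $(4,1,2,3)$ requires space $\Omega(\log n)$.
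\end{lemma}

\begin{proof}
Let $n=4m$ and $x,y\in\{0,1\}^m$. The first half of $\sigma$ lists the pairs $\{4j-3,4j\}$ for $j=1,\ldots,m$, with pair $j$ decreasing exactly when $x_j=1$. The second half lists the pairs $\{4j-2,4j-1\}$ for $j=m,\ldots,1$, with pair $j$ increasing exactly when $y_j=1$. The second half has no increasing triple, so an occurrence of $(4,1,2,3)$ must begin with a decreasing pair in the first half. It is therefore $(4j,4j-3,4j-2,4j-1)$ for some $j$ with $x_j=y_j=1$. Conversely, every such $j$ gives an occurrence.

A machine using $s$ bits has $C=2^{\OO(s+1)}$ memory configurations. Its behaviour on the first half is described by a table with one entry for the start and one for each configuration in which it may enter from the right. An entry gives the configuration in which the machine leaves, or says that it accepts, rejects or loops. There are at most $(C+3)^{C+1}$ tables. Any two different strings $x$ are distinguished by some $y$ with a single one, so they must have different tables. Hence $2^m\le(C+3)^{C+1}$, and $s=\Omega(\log n)$.
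\end{proof}

\end{document}
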